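# Restricted eigenvalues and errors-in-variables regression under arbitrary dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the sparse regression model
$$y=X_0\beta^*+\epsilon,\qquad X=X_0+W,$$
in which only $y\in\mathbb R^f$ and one copy of the $f\times m$ matrix $X$ are seen. We let the $fm$ entries of $X$ be jointly Gaussian, or linear in independent subgaussian variables, with an arbitrary covariance. Normalize so that each column has covariance at most $I_f$, and let $\rho\le m$ be the operator norm of the covariance of the whole array.

We prove that restricted eigenvalue conditions of order $k$ pass from a well-conditioned population matrix to the error-corrected Gram matrix once
$$f\gtrsim k\log m+k\log f\,\big[\log(e+\rho/k)+(\log\log f)^2\big].$$
We also show that $k\log k\log(\rho/k)$ rows can be insufficient. Dependence is therefore almost free until $\rho$ reaches the sparsity, and has a logarithmic price afterwards. For $\log m\le k\le\sqrt m$ this determines the sample size within a factor $(\log\log k)^2$ for every $\rho$, and within a constant factor when $\rho\ge k^{1+c}$ or $\log m\ge\log^{1+c}k$. As an application, a conic program attains the rate known for independent data, at a sparsity nearly linear in $f$.

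## 1 Introduction

Data matrices in neuroscience, genomics and econometrics are often dependent along both rows and columns. Theory for such data usually starts from a structured covariance for $\mathrm{vec}\,X$, such as a Kronecker product or a stationary time series. Rudelson and Zhou (2015) proposed the Kronecker sum $A\otimes I_f+I_m\otimes B$ and used it in the errors-in-variables model
$$y=X_0\beta^*+\epsilon,\qquad X=X_0+W. \tag{1}$$
There $X_0$ has independent rows and $W$ has independent columns. They asked what happens when $W$ is dependent in both directions, and named separable and time-varying covariances as the next cases.

An example shows why one would like to drop structure altogether. Suppose that $m$ sensors are read at $f$ times, and that a common disturbance reaches each sensor through its own filter and delay. The error at any one sensor may be close to white noise. The covariance of the whole error matrix is nevertheless far from separable, and its norm can grow polynomially with the dimensions. We determine how many observations such dependence costs.

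### 1.1 The model and the method

**Definition 1.1.** Let $\xi\in\mathbb R^N$ have independent coordinates with $\mathbb E\xi_i=0$, $\mathbb E\xi_i^2=1$ and $\mathbb E\exp(\xi_i^2/K^2)\le2$. A random vector or matrix which is a linear function of $\xi$ is a *linear subgaussian array*. An $f\times m$ array $X$ with columns $X^j$ has *parameters* $(b,\rho)$ if
$$\max_j\|\mathrm{Cov}(X^j)\|_2\le b,\qquad \|\mathrm{Cov}(\mathrm{vec}\,X)\|_2\le\rho b .$$

Every centered Gaussian matrix is such an array. The number $b$ concerns one covariate at a time, and $\rho=m$ is always admissible.

Let $A=\frac1f\mathbb EX_0^TX_0$ and $\Sigma_W=\frac1f\mathbb EW^TW$. Given an estimate $\hat\Sigma_W$, put
$$\hat\Gamma=\tfrac1fX^TX-\hat\Sigma_W,\qquad \hat\gamma=\tfrac1fX^Ty .$$
Let $d$ be an upper bound on the sparsity of $\beta^*$. We use the conic program of Belloni, Rosenbaum and Tsybakov (2017), with the weight $\sqrt d$ in place of a constant:
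$$(\hat\beta,\hat r)\in\arg\min\big\{\|\beta\|_1+\sqrt d\,r:\ \|\hat\gamma-\hat\Gamma\beta\|_\infty\le\mu r+\tau,\ \|\beta\|_2\le r\big\}. \tag{2}$$

### 1.2 Our contributions

The main task is to show that $\hat\Gamma$ inherits the restricted eigenvalues of $A$. Theorem 1 gives a uniform deviation inequality for every array in Definition 1.1, and Corollary 2 deduces the Lower and Upper RE conditions. Theorem 3 shows that the dependence on $\rho$ is correct. Theorem 4 gives the rate of convergence of (2).

For comparison, take $b$, $K$ and the population eigenvalues to be of order one. With independent, identically distributed subgaussian rows, about $k\log m$ rows suffice (Raskutti, Wainwright and Yu, 2010; Rudelson and Zhou, 2013). Under dependence, three methods are available.

- Entrywise bounds on the Gram matrix require $f\gtrsim k^2\log m$.
- Concentration for a fixed sparse vector, followed by a net argument, is the method of Loh and Wainwright (2012), Basu and Michailidis (2015) and Rudelson and Zhou (2015). In our setting it requires $f\gtrsim\min(\rho,k)\,k\log(em/k)$.
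- The chaos inequality of Krahmer, Mendelson and Rauhut (2014), combined with Maurey's entropy estimate, gives $f\gtrsim k\log^2k\,\log f\,\log m$. This is the best general bound known to us.

In all three the price of dependence multiplies $\log m$. We show that it is only added to $\log m$, and that it is governed by $\log(\rho/k)$.

The closest work in method is that of Burstein, Iosevich and Krause (2026). Improving on Rudelson and Vershynin (2008), Bourgain (2014) and Haviv and Regev (2016), they show that $k\log k\log(m/k)$ random rows of a Fourier or Hadamard matrix suffice for restricted isometry. They charge all scales of approximation to a single relative entropy, and we use that principle too. Their approximants are vectors, which can be treated one row at a time. Ours are noncommuting operators, and the dependence on $\rho$ needs the further arguments of Section 4.

### 1.3 Discussion

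Definition 1.1 covers separable errors with covariance $C\otimes B$, errors whose columns have different covariances $B(t)$, and sums of these. Multiplying the entries of $X$ by arbitrary fixed numbers in $[-1,1]$, as a missingness pattern does, preserves the parameters.

For a stationary Gaussian series, let $\mathcal M_k$ be the supremum of the spectral density norm over its $k$-dimensional subseries. By Basu and Michailidis (2015, Proposition 2.3), we may take $b=2\pi\mathcal M_1$ and $\rho=\mathcal M_m/\mathcal M_1$. Their deviation bounds scale with $\mathcal M_k$, which can equal $k\mathcal M_1$. Ours involve only $\mathcal M_1$ and $\log\rho$.

## 2 Assumptions and preliminary results

**Definition 2.1** (Loh and Wainwright, 2012). A matrix $\Gamma$ satisfies the Lower-RE condition with curvature $\alpha$ and tolerance $\eta$ if $v^T\Gamma v\ge\alpha\|v\|_2^2-\eta\|v\|_1^2$ for all $v$. It satisfies the Upper-RE condition with smoothness $\bar\alpha$ and tolerance $\eta$ if $v^T\Gamma v\le\bar\alpha\|v\|_2^2+\eta\|v\|_1^2$ for all $v$.

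For the regression model we assume the following.

**(A1)** $X_0$, $W$ and $\epsilon$ are independent linear subgaussian arrays with constant $K$. The matrix $X$ has parameters $(b,\rho)$, $\mathrm{Cov}(\epsilon)\preceq\sigma^2I_f$, and $a:=\lambda_{\min}(A)>0$.

**(A2)** Either $\Sigma_W$ is known and $\hat\Sigma_W=\Sigma_W$; or $\Sigma_W$ is an unknown multiple of $I_m$, $\operatorname{tr}A=m$, and $\hat\Sigma_W=(\|X\|_F^2/(fm)-1)I_m$.

The second alternative is the identifying assumption of Rudelson and Zhou (2015). Neither requires knowledge of the dependence between rows.

We use five known results. Here $g$ is a standard Gaussian vector and $t\ge1$.

**(F1)** Hanson–Wright inequality (Rudelson and Vershynin, 2013). For a fixed matrix $Y$, with probability at least $1-2e^{-t}$,
$$|\xi^TY\xi-\operatorname{tr}Y|\le CK^2(\|Y\|_F\sqrt t+\|Y\|_2t).$$

**(F2)** Subgaussian comparison (Talagrand, 2014, Chapter 2). For a bounded set $S\ni0$, with probability at least $1-2e^{-t}$,
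$$\sup_{z\in S}|\langle z,\xi\rangle|\le CK\Big(\mathbb E\sup_{z\in S}\langle z,g\rangle+\sqrt t\,\sup_{z\in S}\|z\|_2\Big).$$

**(F3)** Sudakov minoration for signs (Talagrand, 2014, Chapter 5). Let the points of a finite set $S$ have mutual Euclidean distances at least $u$ and sup norms at most $h$. For a vector $\zeta$ of independent uniform signs,
$$\mathbb E\max_{z\in S}\langle z,\zeta\rangle\ge c\min\big(u\sqrt{\log|S|},\,u^2/h\big).$$

**(F4)** (Tropp, 2012, Lemma 3.4.) Independent random symmetric matrices $Y_j$ satisfy $\mathbb E\operatorname{tr}\exp(\sum_jY_j)\le\operatorname{tr}\exp(\sum_j\log\mathbb Ee^{Y_j})$.

**(F5)** (Burstein, Iosevich and Krause, 2026.) If $Ck\log(2k)\log(2en/k)\le f\le n/2$, the $n\times n$ Walsh–Hadamard sign matrix has an $f\times n$ submatrix $\Psi$ with $\frac12\|v\|_2^2\le\frac1f\|\Psi v\|_2^2\le\frac32\|v\|_2^2$ for all $k$-sparse $v$. This is used only for Theorem 3.

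Section 3 states the results. Section 4 builds the approximation scheme behind Theorem 1, and Sections 5 to 7 prove the theorems. The Appendix proves the technical lemmas.

**Notation.** For matrices, $\|\cdot\|_2$ and $\|\cdot\|_F$ are the operator and Frobenius norms. The letters $C,c,C_0,\dots$ denote positive absolute constants, and $C,c$ may change between occurrences. Throughout, $f\ge16$, $m\ge2$, and $k$ is an integer in $[1,m]$.

## 3 Main results

Define
$$\mathcal L=\log(mf)+\log f\cdot\min\Big\{\log\frac{em}k,\ \ \log\Big(e+\frac\rho k\Big)+(\log\log f)^2\Big\}.$$

**Theorem 1 (Deviation under arbitrary dependence).** *Let $X$ be a linear subgaussian array with parameters $(b,\rho)$, let $\Sigma=\frac1f\mathbb EX^TX$, and let $t\ge0$. With probability at least $1-e^{-t}$, for all $v\in\mathbb R^m$ and all $0<\delta<1$,*
$$\Big|\tfrac1f\|Xv\|_2^2-v^T\Sigma v\Big|\le\delta\,v^T\Sigma v+\frac{CK^4\log^2(eK/\delta)}{\delta}\,\frac{b(\mathcal L+t)}f\,\max\{k\|v\|_2^2,\|v\|_1^2\}.$$

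Nothing is assumed about $\Sigma$ here. For the model (1), let $\tau_W$ be the maximum of $v^T\Sigma_Wv$ over $k$-sparse unit vectors, and put $\chi=(b+\tau_W)/a$. Since $a\le b$, we have $\chi\ge1$. Our sample size condition is
$$f\ge C_1K^4\chi^2\log^2(eK\chi)\;k\mathcal L. \tag{3}$$

**Corollary 2 (Lower and Upper RE conditions).** *Suppose (A1), (A2) and (3) hold. With probability at least $1-3m^{-3}$, for all $v$,*
$$|v^T(\hat\Gamma-A)v|\le\tfrac14v^TAv+\tfrac a4\max\{\|v\|_2^2,\|v\|_1^2/k\}. \tag{4}$$
*Thus $\hat\Gamma$ satisfies both RE conditions, with curvature $a/2$, smoothness $\frac32\lambda_{\max}(A)$ and tolerance $a/(4k)$.*

**Theorem 3 (The price of dependence).** *There is an absolute constant $a_0>0$ with the following property. Let $k\ge2$ and $\rho$ be powers of two with $4k\le\rho\le m$. There exist $f\ge k\log k\log(\rho/k)$ and a centered Gaussian $f\times m$ matrix $W$ such that:*

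1. *Every column is $N(0,I_f)$, $\|\mathrm{Cov}(\mathrm{vec}\,W)\|_2=\rho$, and the $k$-sparse eigenvalues of $\Sigma_W$ lie in $[\frac12,\frac32]$.*
2. *Let $X_0$ be independent of $W$, with independent $N(0,a_0)$ entries, and let $\hat\Sigma_W=\Sigma_W$. With probability at least $1-Ck/f$, some $k$-sparse unit vector satisfies $v^T\hat\Gamma v\le-a_0$.*

**Discussions.** In Theorem 3 both $K$ and $\chi$ are bounded by absolute constants. In addition, (4) forces the kernel of $X$ to avoid the nonzero vectors with $\|v\|_1\le\sqrt k\|v\|_2$. This needs $f\gtrsim k\log(m/k)$ for any matrix (Garnaev and Gluskin, 1984). A guarantee for the whole class therefore requires
$$f\gtrsim k\log(m/k)+k\log k\,\log_+(\rho/k). \tag{5}$$
Let $\log m\le k\le\sqrt m$, so that $\log f\asymp\log k$ at the threshold. For fixed $K$ and $\chi$, conditions (3) and (5) agree up to a constant factor whenever
$$\log(\rho/k)\ge(\log\log k)^2\quad\text{or}\quad\log m\ge\log k\,(\log\log k)^2.$$
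Otherwise they differ by at most a factor $C(\log\log k)^2$. For example, if $\rho$ is polynomial in $f$ and $\log m\ge\log^2f$, arbitrary dependence needs the same order of sample size as independence.

**Theorem 4 (Estimation by conic programming).** *Suppose (A1), (A2) and (3) hold with $k=9d$, and let $\beta^*$ be $d$-sparse. In (2) take*
$$\mu=C_0K^2(b+\tau_W)\sqrt{\frac{\log m}f},\qquad\tau=C_0K^2\sigma\sqrt{\frac{b\log m}f}.$$
*Then, with probability at least $1-5m^{-3}$,*
$$\|\hat\beta-\beta^*\|_2\le\frac{24\sqrt d}{a}\big(\mu\|\beta^*\|_2+\tau\big),\qquad\|\hat\beta-\beta^*\|_1\le3\sqrt d\,\|\hat\beta-\beta^*\|_2 .$$

**Discussions.** The rate is $(\sigma+\|\beta^*\|_2)\sqrt{d\log m/f}$, as in Loh and Wainwright (2012) and Belloni et al. (2017) for independent rows. It does not involve $\rho$. For errors of constant size, the conic estimator of Rudelson and Zhou (2015) needs $d\lesssim\sqrt{f/\log m}$, while their Lasso-type estimator is nonconvex and needs a bound on $\|\beta^*\|_2$. Program (2) is convex, needs no such bound, and allows $d\asymp f/\mathcal L$.

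## 4 Proof of theorems

We first normalize Theorem 1. Take $b=1$ and write $X^j=H_j\xi$. Adjoin the columns $-X^j$. This doubles $m$ and $\rho$, and changes $\mathcal L$ by a bounded factor. By homogeneity it now suffices to consider
$$T=\{x\in\mathbb R_+^m:\ \|x\|_1\le1,\ \|x\|_2^2\le1/k\}.$$
Put $M_j=H_j^TH_j$, $H(x)=\sum_jx_jH_j$ and $M(x)=\sum_jx_jM_j$. Then $Xx=H(x)\xi$ and $\mathbb E\|Xx\|_2^2=\|H(x)\|_F^2$. The matrices $\sum_jM_j$ and $\mathrm{Cov}(\mathrm{vec}\,X)$ have the same nonzero eigenvalues, so
$$0\preceq M_j\preceq I,\qquad\operatorname{rank}M_j\le f,\qquad\sum_jM_j\preceq\rho I .$$
Set
$$\varepsilon_l=4^{-l},\qquad L_0=\lceil\log_4f\rceil,\qquad L=2L_0,\qquad\ell=\log L,\qquad\omega_i=\frac{\log f}i+\ell^2 .$$

We will approximate $H(x)$ in operator norm at each scale $\varepsilon_l$ by a matrix with a short description. To do so we split $x$ into pieces. Locating a sampled coordinate of the $i$th piece costs about $i+\log(e+\rho/k)$ nats. The columns in that piece are weakly dependent, so it needs to be oversampled only by the factor $(\log f)/i$, rather than $\log f$. The product of these two quantities is at most $C\log f\log(e+\rho/k)$ for every $i$.

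### 4.1 Splitting a vector

Let $N_i=\min\{m,\ 16k(1+\rho/k)^2\varepsilon_i^{-8}\}$.

**Lemma 5.** *For $1\le i\le L$ and integers $q\ge0$ there are families $\mathcal F_i(q)$ of at most $(mf)^{7q}$ subsets of $\{1,\dots,m\}$, each of size at most $N_i$, with the following property. Every $x\in T$ is a sum $w_1+\dots+w_{L+1}$ of vectors with disjoint supports and masses $\mu_i=\|w_i\|_1$, such that:*

*(a) $\|H(w_i)\|_2$ and $\|M(w_i)\|_2$ are at most $12\varepsilon_i\sqrt{\mu_i}$ for all $i$.*

*(b) For $i\le L$, the support of $w_i$ lies in a set $V_i\in\mathcal F_i(q_i)$ with $q_i\le2\mu_i\varepsilon_i^{-2}$.*

We prove Lemma 5 in Appendix B.

### 4.2 An entropy bound

Fix sets $V_1,\dots,V_l$ with $|V_i|\le N_i$, where $l\le L$. Let $\mathcal U_l$ be the compact convex set of arrays $u=(u^1,\dots,u^l)$ with
$$u^i\in\mathbb R_+^{V_i},\qquad\sum_i\|u^i\|_1\le1,\qquad\|M(u^i)\|_2\le12\varepsilon_i .$$
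We write $u^{\le h}$ for the first $h$ blocks of $u$. For the sets given by Lemma 5, $w^{\le l}=(w_1,\dots,w_l)$ belongs to $\mathcal U_l$.

Let $\mathrm{kl}(p,p')=p\log(p/p')-p+p'\ge0$ and $\pi^i_j=1/(i^2N_i)$. Define
$$D(u\|u')=\sum_i\omega_i\sum_{j\in V_i}\mathrm{kl}(u^i_j,u'^{\,i}_j),\qquad\Phi(u)=D(u\|\pi).$$
Dropping blocks does not increase $\Phi$. If $u_*$ minimizes $\Phi$ on a convex set $\mathcal K$, then (Csiszár, 1975)
$$D(u\|u_*)\le\Phi(u)-\Phi(u_*)\qquad(u\in\mathcal K). \tag{6}$$
Indeed, the right side minus the left side is the derivative of $\Phi$ at $u_*$ towards $u$, which is nonnegative. A coordinate vanishing at $u_*$ vanishes on all of $\mathcal K$, since otherwise that derivative would be $-\infty$.

Given $f\times f$ matrices $\Pi_1,\dots,\Pi_l$ of norm at most one, put
$$\mathcal H_h(u)=\sum_{i\le h}\Pi_iH(u^i),\qquad\|u\|_{(l)}=\max_{h\le l}\|\mathcal H_h(u)\|_2 .$$

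**Lemma 6.** *For every nonnegative array $u_*$ and every $\Delta\ge1$, the set $\{u\in\mathcal U_l:D(u\|u_*)\le\Delta\}$ has an $\varepsilon_l$-net in $\|\cdot\|_{(l)}$ with at most $\exp(C\Delta\varepsilon_l^{-2})$ points.*

We prove Lemma 6 in Appendix C. For each choice of its data we fix one such net.

### 4.3 The chain of approximations

Chaining along regularized approximants appears in van Handel (2018). Here the regularizer is $\Phi$.

Fix a lag $s\in\{1,\dots,L_0\}$ and a vector $x\in T$, split as in Lemma 5. We construct records $\mathcal R_1,\dots,\mathcal R_L$, each extending the preceding one. The record $\mathcal R_l$ will determine, without further reference to $x$:

- a compact convex set $\mathcal K_l\subset\mathcal U_l$ containing $w^{\le l}$;
- the minimizer $u_l$ of $\Phi$ on $\mathcal K_l$, and the value $\phi_l=\Phi(u_l)$;
- a matrix $G_l$, and an orthogonal projection $P_l\succeq P_{l-1}$ on $\mathbb R^f$.

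Let $\phi_0=0$, let $P_l=0$ for $l\le0$, and take $\Pi_i=I-P_{i-s}$. Step $l$ is as follows.

1. Record $q_l$ and $V_l$. Let $\mathcal K^+=\{u\in\mathcal U_l:u^{\le l-1}\in\mathcal K_{l-1}\}$, with $\mathcal K^+=\mathcal U_1$ when $l=1$.
2. Let $u'$ minimize $\Phi$ over $\{u\in\mathcal K^+:\|u-w^{\le l}\|_{(l)}\le\varepsilon_l\}$. Record the positive integer $\Delta_l=1+\lfloor\Phi(u')-\phi_{l-1}\rfloor$.
3. By (6), $D(u'\|(u_{l-1},\pi^l))\le\Delta_l$. Record a point $z_l$ of the corresponding net with $\|z_l-u'\|_{(l)}\le\varepsilon_l$.
4. Put $\mathcal K_l=\{u\in\mathcal K^+:\|u-z_l\|_{(l)}\le2\varepsilon_l\}$. This set contains $w^{\le l}$ and has diameter at most $4\varepsilon_l$. Put $G_l=\mathcal H_l(u_l)$.
5. If $l<L_0$, let $Q_l$ project onto the span of the left singular vectors of $(I-P_{l-1})G_l$ with singular values above $9\varepsilon_l$. If $l\ge L_0$, let $Q_l=I-P_{l-1}$. Put $P_l=P_{l-1}+Q_l$ and $r_l=\operatorname{rank}Q_l$.

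For $l>L$, set $u_l=w^{\le L}$, $\phi_l=\Phi(w^{\le L})$, $P_l=I$ and $G_l=G_\infty:=\mathcal H_L(w^{\le L})$. The *cost* of $\mathcal R_l$ is
$$c_l=C_2\sum_{i\le l}\big(q_i\log(mf)+\Delta_i\varepsilon_i^{-2}\big).$$
A record has at most $(mf)^{7q}\exp(C\Delta\varepsilon_l^{-2})$ extensions with $(q_l,\Delta_l)=(q,\Delta)$. For large $C_2$, the sum over all possible records of length $l$ therefore satisfies
$$\sum_{\mathcal R_l}e^{-c_l}\le1. \tag{7}$$

**Lemma 7.** *Let $F=\|H(x)\|_F$.*

*(a) We have $\phi_1\le\phi_2\le\dots\le C\mathcal L$ and $\sum_{l\le L}\varepsilon_l^2c_l\le C\mathcal L$.*

*(b) We have $\sum_l\varepsilon_l^2r_l\le F^2+1$ and $\|G_\infty-G_l\|_2\le8\varepsilon_l$. Also $\|Q_lG_{l'}\|_2\le C\varepsilon_l$ for $l'\ge l$.*

*(c) Let $l\le L$, $l'\ge l$ and $u=u_{l'}^{\le l}$. Then $u\in\mathcal K_l$, $D(u\|u_l)\le\phi_{l'}-\phi_l$, and*
$$P_{l-s}(G_{l'}-G_l)=P_{l-s}\mathcal H_l(u-u_l).$$

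*Proof.* The sets $\mathcal K_l$ are nested under truncation. With (6), this gives the first two claims of (c) and the monotonicity of $\phi_l$. The last claim of (c) holds because $P_{l-s}\Pi_i=0$ for $i>l$.

For (a), the inequality $\log(kw_{ij})\le kw_{ij}$ gives
$$\Phi(w^{\le L})\le\sum_{i\le L}\omega_i\Big(i^{-2}+k\|w_i\|_2^2+2\mu_i\log i+\mu_i\log(N_i/k)\Big).$$
Both $\omega_i$ and $\omega_i\log i$ are at most $C\log f$. Also
$$\log(N_i/k)\le\min\{\log(m/k),\ Ci+C\log(e+\rho/k)\},\qquad i\omega_i\le\log f+L\ell^2.$$
Hence $\omega_i\log(N_i/k)\le C\mathcal L$. Since $\sum_i\mu_i\le1$ and $k\sum_i\|w_i\|_2^2\le1$, we get $\Phi(w^{\le L})\le C\mathcal L$.

The array $u_{l+1}^{\le l}$ lies in $\mathcal K_l$ and is within $4\varepsilon_{l+1}=\varepsilon_l$ of $w^{\le l}$. It is thus admissible in item 2 of step $l$, so $\Delta_l\le1+\phi_{l+1}-\phi_{l-1}$. These increments telescope, and
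$$\sum_l\varepsilon_l^2c_l\le C\sum_i\big(\mu_i\log(mf)+\Delta_i\big)\le C\mathcal L .$$

For (b), note that $\|\mathcal H_l(w^{\le l}-u_l)\|_2\le4\varepsilon_l$ and $\sum_{i>l}\|H(w_i)\|_2\le4\varepsilon_l$. This bounds $G_\infty-G_l$. Since $(I-P_{l-1})\Pi_i=I-P_{l-1}$ for $i\le l$, it also gives
$$\|(I-P_{l-1})(H(x)-G_l)\|_2\le8\varepsilon_l. \tag{8}$$
For $l<L_0$, each unit vector $y$ in the range of $Q_l$ therefore has $\|H(x)^Ty\|_2\ge\varepsilon_l$. So $\varepsilon_l^2r_l\le\|Q_lH(x)\|_F^2$. Summing, and using $\varepsilon_{L_0}^2f\le1$, proves the first claim.

By (8) and the choice of $Q_l$, $\|(I-P_l)H(x)\|_2\le17\varepsilon_l$ for all $l\ge0$. Applying this at $l-1$ and using (8) again gives $\|Q_lG_l\|_2\le76\varepsilon_l$. Finally, $\|G_{l'}-G_l\|_2\le16\varepsilon_l$. ∎

## 5 Proof of Theorem 1

Put $\Lambda=\sqrt{\mathcal L+t}$ and $t_l=c_l+t+C_3\log(mf)$. By Lemma 7(a), $\sum_l\varepsilon_l^2t_l\le C\Lambda^2$.

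**Step 1: the good event.** Let $\mathcal S\ni0$ be a set of matrices of norm at most $\varepsilon$, and let $P$ be an orthogonal projection. Suppose $\mathbb E\sup_{S\in\mathcal S}\langle y,Sg\rangle\le\theta$ for every unit vector $y$. Apply (F2) to $\{S^Ty:S\in\mathcal S\}$, for each $y$ in a $\frac12$-net of the unit sphere in the range of $P$. For $t'\ge1$ this gives, with probability at least $1-2e^{-t'}$,
$$\sup_{S\in\mathcal S}\|PS\xi\|_2\le CK\big(\theta+\varepsilon\sqrt{\operatorname{rank}P+t'}\big). \tag{9}$$

We require three bounds, for every lag $s$ and every possible record.

**(E1)** For each integer $1\le\Delta\le C\mathcal L$ and all $u\in\mathcal K_l$ with $D(u\|u_l)\le\Delta$,
$$\|P_{l-s}\mathcal H_l(u-u_l)\xi\|_2\le CK\Big(\sqrt\Delta/\ell+\varepsilon_l\sqrt{\operatorname{rank}P_{l-s}+t_l}\Big).$$

To derive this from (9), let $\zeta^i_j=\langle y,\Pi_iH_jg\rangle$, a centered Gaussian variable of variance at most one. For $\eta>0$, use $pz\le\mathrm{kl}(p,p')+p'(e^z-1)$ with $z=\eta\zeta^i_j-\eta^2/2$. Since $\omega_i\ge\ell^2$,
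$$\eta\langle\zeta,u\rangle\le\frac{\eta^2}2+\frac\Delta{\ell^2}+\sum_{i,j}(u_l)^i_j\big(e^{\eta\zeta^i_j-\eta^2/2}-1\big).$$
The last sum does not depend on $u$ and has nonpositive mean. Also $\mathbb E\langle\zeta,u_l\rangle=0$. Optimizing $\eta$ shows that (9) applies with $\theta=\sqrt{2\Delta}/\ell$ and $\varepsilon=4\varepsilon_l$.

**(E2)** For each $\bar\mu\in\{1/L,2/L,\dots,1\}$ and all $w$ with $\|w\|_1\le\bar\mu$ and $\|H(w)\|_2\le12\varepsilon_{l+s}\sqrt{\bar\mu}$,
$$\|P_lH(w)\xi\|_2\le CK\Big(\bar\mu\sqrt{\log m}+\sqrt{\bar\mu}\,\varepsilon_{l+s}\sqrt{\operatorname{rank}P_l+t_l}\Big).$$

This is (9) with $\theta=\bar\mu\sqrt{2\log(2m)}$.

**(E3)** For $l\le L_0$, put $Y_{l,0}=G_l^TQ_lG_l$, and for $1\le h\le s$ put
$$Y_{l,h}=G_{l+h}^TQ_lG_{l+h}-G_{l+h-1}^TQ_lG_{l+h-1}.$$
Then, for $0\le h\le s$,
$$|\xi^TY_{l,h}\xi-\operatorname{tr}Y_{l,h}|\le CK^2\varepsilon_l\varepsilon_{l+h}\big(\sqrt{r_lt_{l+h}}+t_{l+h}\big).$$

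The matrix $Y_{l,h}$ is determined by $\mathcal R_{l+h}$. It has rank at most $2r_l$, and norm at most $C\varepsilon_l\varepsilon_{l+h}$ by Lemma 7(b). So (E3) follows from (F1).

A bound attached to $\mathcal R_l$ fails with probability at most $2e^{-t_l}$. We sum over records by (7), and then over the at most $CL^2\mathcal L$ values of the remaining indices. For large $C_3$, all bounds hold together with probability at least $1-e^{-t}$. The rest of the proof is deterministic on this event.

**Step 2: decomposition.** Fix $x\in T$ and let $F=\|H(x)\|_F\le\sqrt f$. Take the least $s\ge1$ with $4^s\Lambda\ge F$. Then $s\le L_0$ and $4^s\le4(1+F/\Lambda)$. Put
$$\alpha_l^2=\varepsilon_l^2\big(\operatorname{rank}P_{l-s}+t_{\min(l,L)}\big).$$
By Lemma 7,
$$\sum_{l\ge1}\alpha_l^2\le C\big(16^{-s}(F^2+1)+\Lambda^2\big)\le C\Lambda^2. \tag{10}$$
Since $\sum_{l\le L_0}Q_l=I$ and $P_{L+1-s}=I$, we have $H(x)=S_1+S_2+S_3$, where
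$$S_1=\sum_{l\le L_0}Q_lG_{l+s},\qquad S_2=\sum_{l\le L_0}Q_l(G_\infty-G_{l+s}),\qquad S_3=\sum_{i=s+1}^{L+1}P_{i-s}H(w_i).$$
Lemmas 5(a) and 7(b), with (10), give
$$\|S_2\|_F^2\le64\sum_l\alpha_{l+s}^2\le C\Lambda^2,\qquad\|S_3\|_F\le12\sum_i\sqrt{\mu_i}\,\alpha_i\le C\Lambda .$$
Round each $\mu_i$ up to a positive multiple $\bar\mu_i$ of $1/L$. Then $\sum_i\bar\mu_i\le3$, and (E2) gives
$$\|S_3\xi\|_2\le CK\sum_i\big(\bar\mu_i\sqrt{\log m}+\sqrt{\bar\mu_i}\,\alpha_i\big)\le CK\Lambda .$$

**Step 3: the term $S_2\xi$.** We use the Rademacher–Menshov dyadic decomposition, averaged over shifts. Let $h_0=\lceil\log_2L\rceil$, and let $\kappa$ be an integer in $(2^{h_0},2^{h_0+1}]$. Write $[l]_h$ for the least integer that is at least $l$ and congruent to $\kappa$ modulo $2^h$. For $1\le l\le L_0$ we have $[l]_0=l$ and $[l]_{h_0+1}=\kappa>L$. Hence
$$S_2=\sum_{h=0}^{h_0}S_{2,h},\qquad S_{2,h}=\sum_{l\le L_0}Q_l\big(G_{[l]_{h+1}+s}-G_{[l]_h+s}\big).$$

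Group the indices $l$ by the value $p=[l]_h$. Within a group, $[l]_{h+1}$ equals $p':=[p]_{h+1}\in\{p,p+2^h\}$. The $Q_l$ in a group add up to a projection below $P_p$, and different groups have orthogonal ranges. Groups with $p+s>L$ contribute zero. Summing over $1\le p\le L-s$ with $p\equiv\kappa\pmod{2^h}$, we obtain from Lemma 7(c) and (E1)
$$\|S_{2,h}\xi\|_2^2\le\sum_p\|P_p(G_{p'+s}-G_{p+s})\xi\|_2^2\le CK^2\sum_p\Big(\frac{1+\phi_{p'+s}-\phi_{p+s}}{\ell^2}+\alpha_{p+s}^2\Big).$$

The intervals $[p,p')$ are disjoint, so the first terms add up to at most $C\mathcal L/\ell^2$. If $\kappa$ is chosen uniformly, a given $p$ occurs with probability $2^{-h}$. The matrix $S_2$ does not depend on $\kappa$, so averaging and using (10) gives
$$\|S_2\xi\|_2\le CK\sum_{h=0}^{h_0}\big(\Lambda/\ell+2^{-h/2}\Lambda\big)\le CK\Lambda .$$

**Step 4: the main term.** We have $S_1^TS_1=\sum_l\sum_{h=0}^sY_{l,h}$. Sum (E3) over $l$, using the Cauchy–Schwarz inequality and Lemma 7. This gives
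$$\big|\|S_1\xi\|_2^2-\|S_1\|_F^2\big|\le CK^2\sum_{h=0}^s\big((F+1)\Lambda+4^h\Lambda^2\big)\le CK^2s\Lambda(F+\Lambda).$$
Now $\|S_1\|_F\le F+C\Lambda$ and $s\Lambda\le C(F+\Lambda)$, so $\|S_1\xi\|_2\le CK(F+\Lambda)$. Adding $S_2+S_3$ changes the Frobenius norm by at most $C\Lambda$, and the norm of the image of $\xi$ by at most $CK\Lambda$. Therefore
$$\big|\|H(x)\xi\|_2^2-F^2\big|\le CK^2\Lambda(F+\Lambda)\log(e+F/\Lambda).$$

Let $z_0=C'K^2\delta^{-1}\log(eK/\delta)$ with $C'$ large. The right side is at most $\delta F^2$ when $F\ge z_0\Lambda$. By monotonicity it is at most $\delta z_0^2\Lambda^2$ otherwise. Undoing the normalization proves the theorem. ∎

## 6 Proof of Corollary 2 and Theorem 4

*Proof of Corollary 2.* In either case of (A2),
$$\|\hat\Sigma_W-\Sigma_W\|_2\le\tfrac1f\max_j\big|\|X^j\|_2^2-\mathbb E\|X^j\|_2^2\big| .$$
By (F1) and (3), with probability at least $1-2m^{-3}$,
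$$\|\hat\Sigma_W-\Sigma_W\|_2\le CK^2b\sqrt{\log m/f}\le a/16. \tag{11}$$

Write $n(v)=\max\{\|v\|_2^2,\|v\|_1^2/k\}$. Split $v$ into blocks of $k$ coordinates in decreasing order of magnitude. The Euclidean norms of the blocks add up to at most $\|v\|_2+\|v\|_1/\sqrt k$. Hence $v^T\Sigma_Wv\le4\tau_Wn(v)$.

Apply Theorem 1 with $\Sigma=A+\Sigma_W$, $\delta=1/(32\chi)$ and $t=3\log m$. Its first term is at most $\frac14v^TAv+\frac a8n(v)$. By (3), its second term is at most $\frac a{16}n(v)$. Adding (11) gives (4). ∎

*Proof of Theorem 4.* Concatenate the driving vectors, so that $X^j=H_j\xi$ and $\epsilon-W\beta^*=J\xi$. Since $\mathrm{Cov}(W^j)\preceq\mathrm{Cov}(X^j)$,
$$\|J\|_F^2\le f(\sigma^2+\tau_W\|\beta^*\|_2^2),\qquad\|J\|_2\le\sigma+\sqrt{bd}\,\|\beta^*\|_2 .$$
Moreover,
$$\hat\gamma-\hat\Gamma\beta^*=\tfrac1f\big(X^TJ\xi-\mathbb EX^TJ\xi\big)+(\hat\Sigma_W-\Sigma_W)\beta^* .$$
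Apply (F1) to each $H_j^TJ$, and use (11) and $d\log m\le f$. With probability at least $1-5m^{-3}$, both (4) and
$$\|\hat\gamma-\hat\Gamma\beta^*\|_\infty\le\mu\|\beta^*\|_2+\tau$$
hold. In particular, $(\beta^*,\|\beta^*\|_2)$ is feasible in (2).

Let $v=\hat\beta-\beta^*$ and $S=\operatorname{supp}\beta^*$. Optimality gives
$$\|v_{S^c}\|_1+\sqrt d\,(\hat r-\|\beta^*\|_2)\le\|v_S\|_1\le\sqrt d\,\|v\|_2 .$$
Thus $\hat r\le\|\beta^*\|_2+\|v\|_2$. Since also $\hat r\ge\|\beta^*\|_2-\|v\|_2$, we get $\|v\|_1\le3\sqrt d\|v\|_2$. Now (4) yields
$$\tfrac a2\|v\|_2^2\le v^T\hat\Gamma v\le\|v\|_1\|\hat\Gamma v\|_\infty\le3\sqrt d\,\|v\|_2\big(2\mu\|\beta^*\|_2+2\tau+\mu\|v\|_2\big).$$
If $C_1$ is large relative to $C_0$, then (3) gives $3\mu\sqrt d\le a/4$. The bound follows. ∎

## 7 Proof of Theorem 3

We use the large number of subspaces of a binary vector space, as Błasiok et al. (2019) did for subsampled Hadamard matrices. Write $\rho=2^p$, $k=2^q$ and $f_0=C_4k\,q(p-q)$, with $C_4$ a large integer.

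There are points $z_1,\dots,z_f\in\mathbb F_2^p$, with $f_0\le f\le3f_0$, such that the $f\times\rho$ matrix $\Psi=((-1)^{\langle z_i,j\rangle})$ satisfies
$$\tfrac12\|v\|_2^2\le\tfrac1f\|\Psi v\|_2^2\le\tfrac32\|v\|_2^2\quad\text{for all }2k\text{-sparse }v .$$
If $f_0\le\rho/2$, this is (F5). Otherwise, list every point $\lceil f_0/\rho\rceil$ times. Let the first $\rho$ columns of $W$ be $\operatorname{diag}(g)\Psi$, and fill the others with independent standard Gaussians. Part 1 is immediate.

There are at least $2^{q(p-q)}$ subspaces $V\subset\mathbb F_2^p$ of dimension $q$. Let $v_V=\mathbf 1_V/\sqrt k$ and $\theta_V=\sqrt k\,\Psi v_V$. The $i$th coordinate of $\theta_V$ equals $k$ if $z_i\perp V$, and zero otherwise. Hence
$$\|Wv_V\|_2^2=\sum_ig_i^2\theta_{V,i},\qquad\|\theta_V\|_1=f\,v_V^T\Sigma_Wv_V\le\tfrac32f .$$
For $V\ne V'$ we have $\|v_V-v_{V'}\|_2\ge1$, so $\|\theta_V-\theta_{V'}\|_2^2\ge kf/2$.

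Let $Z=\max_V\sum_i(1-g_i^2)\theta_{V,i}$. Put $\zeta_i=1$ if $|g_i|$ is below its median, and $\zeta_i=-1$ otherwise. Then $\mathbb E(1-g_i^2\mid\zeta_i)=c\zeta_i$ with $c>0$. Jensen's inequality and (F3) give
$$\mathbb EZ\ge c\min\big\{\sqrt{kf\,q(p-q)},\,f\big\}\ge c_*f$$
for an absolute constant $c_*>0$.

At the maximizing $V$, $\|\nabla Z\|_2^2=4k(\|\theta_V\|_1-Z)$. The Gaussian Poincaré inequality therefore gives $\operatorname{Var}Z\le6kf$. So $Z\ge c_*f/2$ with probability at least $1-Ck/f$.

Condition on such a $W$, and let $v=v_V$ be a maximizer. Then $\|Wv\|_2^2\le3f/2$. Take $a_0=c_*/6$. The variable $\|Xv\|_2^2-\|Wv\|_2^2$ has conditional mean $a_0f$ and variance at most $Cf$. It is at most $2a_0f$ with probability at least $1-C/f$, and then
$$v^T\hat\Gamma v\le2a_0-Z/f\le-a_0 .$$
This proves part 2. ∎

## 8 Conclusion

For restricted eigenvalue conditions, two operator norms can replace a structural model of the dependence. The covariance of a single column enters polynomially. That of the whole array enters only through $\log(e+\rho/k)$, and Theorem 3 shows that this much is unavoidable.

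We do not know whether the term $k\log f\,(\log\log f)^2$ is needed. It comes only from Step 3 of Section 5. For bounded $\rho$, as in a Kronecker sum with bounded factors, the net argument avoids it. We have not optimized the dependence on $\delta$ or $\chi$. Theorem 3 concerns the corrected Gram matrix, and does not exclude an estimator of a different kind working with fewer rows.

## Appendix

### A Some auxiliary results

The first lemma is a noncommutative Khintchine inequality which improves when the two matrix variances are unbalanced. Moments of such Gaussian sums were studied by Haagerup and Thorbjørnsen (1999). The proof adapts the usual integration by parts.

**Lemma 8.** *Let $Z=\sum_{i\ge1}\sum_j\gamma_{ij}E_{ij}$ be a finite sum, where the $\gamma_{ij}$ are independent standard complex Gaussians and the $E_{ij}$ are real matrices with $f$ rows. Put $v_i=\|\sum_jE_{ij}E_{ij}^T\|_2$ and $v_i'=\|\sum_jE_{ij}^TE_{ij}\|_2$. Then*
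$$\mathbb E\|Z\|_2^2\le C\sum_i\Big(1+\frac{\log f}i\Big)(v_i+2^iv_i').$$

*Proof.* Let $p=\lceil\log f\rceil$. The identity $\mathbb E\gamma\varphi=\mathbb E\,\partial\varphi/\partial\bar\gamma$ gives
$$\mathbb E\operatorname{tr}(ZZ^*)^{p+1}=\sum_i\sum_{h=0}^p\mathbb E\sum_j\operatorname{tr}\big(E_{ij}(Z^*Z)^hE_{ij}^T(ZZ^*)^{p-h}\big).$$
Take orthonormal eigenbases $(y_r)$ of $ZZ^*$ and $(z_{r'})$ of $Z^*Z$, with eigenvalues $\lambda_r$ and $\lambda'_{r'}$. For fixed $i$, the array $e_{rr'}=\sum_j|\langle y_r,E_{ij}z_{r'}\rangle|^2$ has row sums at most $v_i$ and column sums at most $v_i'$. By Hölder's inequality, the inner sum over $j$ is
$$\sum_{r,r'}e_{rr'}\lambda_r^{p-h}(\lambda'_{r'})^h\le v_i^{1-h/p}(v_i')^{h/p}\operatorname{tr}(ZZ^*)^p\le2^{-ih/p}(v_i+2^iv_i')\operatorname{tr}(ZZ^*)^p .$$
Also $\sum_{h\ge0}2^{-ih/p}\le1+2p/i$. With $U=\sum_i(1+2p/i)(v_i+2^iv_i')$, we obtain
$$\mathbb E\operatorname{tr}(ZZ^*)^{p+1}\le U\,\mathbb E\operatorname{tr}(ZZ^*)^p\le Uf^{\frac1{p+1}}\big(\mathbb E\operatorname{tr}(ZZ^*)^{p+1}\big)^{\frac p{p+1}} .$$
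Hence $\mathbb E\|Z\|_2^2\le eU$. ∎

The second lemma says that the columns which respond to a common direction lie mostly in one of a few small sets. It is in the spirit of the container method of Kleitman and Winston (1982). The proof uses matrix exponential weights (Tsuda, Rätsch and Warmuth, 2005).

**Lemma 9.** *Let $q\ge1$ be an integer, let $\nu>0$, and put $R=\max\{e^2,q\rho/\nu\}$. There is a family of at most $(mf)^{6q}$ sets, each of size at most $q\rho R$, with the following property. If a set $S$ and a unit vector $z$ satisfy $\langle z,M_jz\rangle\ge1/q$ for all $j\in S$, then $|S\setminus V|<\nu$ for some $V$ in the family.*

*Proof.* Restrict all matrices to the span of the ranges of the $M_j$, whose dimension $n$ is at most $mf$. We may assume $S\neq\emptyset$ and that $z$ lies in this span, since projecting and normalizing $z$ only increases $\langle z,M_jz\rangle$. For symmetric $Y$ put
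$$p_j(Y)=\frac{\operatorname{tr}(e^YM_j)}{\operatorname{tr}e^Y},\qquad V(Y)=\Big\{j:p_j(Y)\ge\frac1{qR}\Big\}.$$
Since $\sum_jp_j(Y)\le\rho$, we have $|V(Y)|\le q\rho R$.

Define a Markov chain which does not depend on $S$ or $z$. At state $Y$, choose $j\notin V(Y)$ with probability $p_j(Y)/\rho$ and move to
$$Y+(\log R_j)M_j,\qquad\text{where } R_j=\frac1{qp_j(Y)}>R .$$
With the remaining probability, stop.

Fix $S$ and $z$, and let $\psi(Y)=\log\operatorname{tr}e^Y-\langle z,Yz\rangle\ge0$. We have $e^{(\log R_j)M_j}\preceq I+R_jM_j$. By the Golden–Thompson inequality, a move thus multiplies $\operatorname{tr}e^Y$ by at most $1+1/q$. A move with $j\in S$ therefore lowers $\psi$ by at least
$$\frac{\log R_j-1}q\ge\frac{\log R_j}{2q}\ge\frac1q .$$

Call $Y$ *good* if $|S\setminus V(Y)|<\nu$. We claim that the chain started at $Y$ reaches a good state within $\lfloor q\psi(Y)\rfloor$ moves with probability at least $e^{-4q\psi(Y)}$. This is clear if $Y$ is good, as it must be when $q\psi(Y)<1$. Otherwise, by induction on $\lfloor q\psi(Y)\rfloor$, the probability is at least
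$$\sum_{j\in S\setminus V(Y)}\frac1{q\rho R_j}\,R_j^2\,e^{-4q\psi(Y)}\ge\frac{\nu R}{q\rho}\,e^{-4q\psi(Y)}\ge e^{-4q\psi(Y)} .$$

Now $\psi(0)=\log n$. Run $mn^{4q}$ independent chains from $0$, each for at most $q\log n$ moves, and collect all the sets $V(Y)$ that occur. A given $S$ is missed with probability at most $e^{-m}$. There are at most $2^m$ sets $S$, so some outcome serves all of them. It contains at most $mn^{4q}(1+q\log n)\le(mf)^{6q}$ sets. ∎

### B Proof of Lemma 5

Write $x(S)=\sum_{j\in S}x_j$. We remove indices in stages $i=1,\dots,L$. At stage $i$, look for a set $S$ of remaining indices, an integer $q\ge1$ and a unit vector $z$ such that
$$\|H_jz\|_2^2\ge1/q\quad(j\in S),\qquad x(S)\ge q\varepsilon_i^2. \tag{12}$$
If they exist, take $V$ from Lemma 9 with $\nu=k\varepsilon_i^4/4$, and remove $S\cap V$. By the Cauchy–Schwarz inequality, $x(S\setminus V)\le\sqrt{\nu/k}=\varepsilon_i^2/2$. The removed mass is thus at least $q\varepsilon_i^2/2$. Repeat until (12) has no solution.

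Let $w_i$ be the restriction of $x$ to the indices removed at stage $i$, and let $w_{L+1}$ be what remains at the end. Let $V_i$ be the union of the sets $V$ used at stage $i$, and $q_i$ the sum of the integers $q$. Then $q_i\le2\mu_i\varepsilon_i^{-2}$. Each $q$ is at most $\varepsilon_i^{-2}$, so
$$|V_i|\le2\varepsilon_i^{-2}\rho\max\{e^2,\,4\rho\varepsilon_i^{-6}/k\}\le16k(1+\rho/k)^2\varepsilon_i^{-8}.$$
The integer $q_i$ has at most $2^{q_i}$ compositions. Hence at most $(mf)^{7q_i}$ sets $V_i$ can occur with a given $q_i$, and we let them form $\mathcal F_i(q_i)$. This proves (b).

On the support of $w_i$, the system (12) of stage $i-1$ has no solution. So for every unit vector $z$ and $0<h<1$,
$$w_i\big(\{j:\|H_jz\|_2>h\}\big)\le\lceil h^{-2}\rceil\varepsilon_{i-1}^2\le2\varepsilon_{i-1}^2/h^2 .$$
For $i=1$ this is trivial, because $\varepsilon_0=1$. Integrating,
$$\sum_jw_{ij}\|H_jz\|_2\le\int_0^\infty\min\{\mu_i,\,2\varepsilon_{i-1}^2/h^2\}\,dh\le12\varepsilon_i\sqrt{\mu_i}.$$
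The left side bounds both $\|H(w_i)z\|_2$ and $\langle z,M(w_i)z\rangle$. This proves (a). ∎

### C Proof of Lemma 6

We combine a Poisson form of Maurey's sampling with the change of measure used to prove the dual Sudakov inequality. Let $\lambda=C_5\varepsilon_l^{-2}$ with $C_5\ge1$. For $u\in\mathcal U_l$, let $\mathbb P_u$ be the law of independent Poisson variables $n_{ij}$ with means $\lambda\omega_iu^i_j$. Put $\hat u^i_j=n_{ij}/(\lambda\omega_i)$. We first show that
$$\mathbb E_u\|\hat u-u\|_{(l)}^2\le C/\lambda, \tag{13}$$
with $C$ independent of $C_5$.

The matrices $\mathcal H_h(\hat u-u)$ form a martingale in $h$. By Doob's inequality it suffices to treat $h=l$. Symmetrize with independent copies $n'_{ij}$. Given $\tilde n_{ij}=n_{ij}+n'_{ij}$, the difference $n_{ij}-n'_{ij}$ is a sum of $\tilde n_{ij}$ independent signs. A sign is a conditional expectation of a constant multiple of a standard complex Gaussian. By Jensen's inequality, it therefore suffices to bound $\mathbb E\|Z\|_2^2$ in Lemma 8, applied conditionally with
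$$E_{ij}=\frac{\sqrt{\tilde n_{ij}}}{\lambda\omega_i}\,\Pi_iH_j .$$

Clearly $\mathbb Ev_i\le2\|u^i\|_1/(\lambda\omega_i)$. Also $v_i'\le\|Y\|_2/(\lambda\omega_i)^2$, where $Y=\sum_j\tilde n_{ij}M_j$. We have
$$\log\mathbb Ee^{\tilde n_{ij}M_j}=(\mathbb E\tilde n_{ij})(e^{M_j}-I)\preceq2(\mathbb E\tilde n_{ij})M_j .$$
Apply (F4) and subtract $\operatorname{tr}I$ from both sides. This gives
$$\mathbb Ee^{\|Y\|_2}-1\le\operatorname{tr}(e^{2\mathbb EY}-I)\le2\operatorname{tr}(\mathbb EY)\,e^{2\|\mathbb EY\|_2}.$$
Put $\kappa_i=\lambda\omega_i\varepsilon_i$. Since $i\le l$, we have $\kappa_i\ge4^i(\log f)/i$. Moreover $\|\mathbb EY\|_2\le24\kappa_i$ and $\operatorname{tr}\mathbb EY\le2\cdot4^if\kappa_i$. Hence
$$\mathbb E\|Y\|_2\le48\kappa_i+\log(1+4^{i+1}f\kappa_i)\le C\kappa_i,$$
and $\mathbb Ev_i'\le C\varepsilon_i/(\lambda\omega_i)$. As $1+(\log f)/i\le\omega_i$, Lemma 8 gives
$$\mathbb E\|Z\|_2^2\le\frac C\lambda\sum_i\big(\|u^i\|_1+2^{-i}\big)\le\frac C\lambda .$$
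This proves (13).

Choose $C_5$ so large that the event $\mathcal E_u=\{\|\hat u-u\|_{(l)}\le\varepsilon_l/2\}$ has $\mathbb P_u(\mathcal E_u)\ge\frac12$. The relative entropy of $\mathbb P_u$ with respect to $\mathbb P_{u_*}$ equals $\lambda D(u\|u_*)\le\lambda\Delta$. By data processing,
$$\lambda\Delta\ge\tfrac12\log\frac1{\mathbb P_{u_*}(\mathcal E_u)}-\log2,\qquad\text{so}\qquad\mathbb P_{u_*}(\mathcal E_u)\ge\tfrac14e^{-2\lambda\Delta}.$$
Points at mutual distances greater than $\varepsilon_l$ have disjoint events $\mathcal E_u$. A maximal set of such points thus has at most $4e^{2\lambda\Delta}$ elements, and it is the required net. ∎
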